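\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathbb Z}

\title{Path consistent instances of the Constraint Satisfaction Problem\\ over infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Constraint Satisfaction Problem over a finite algebra with a near unanimity operation has a solution as soon as it is path consistent. For infinite algebras the best known result, due to Barto, Kozik, Tan and Valeriote, requires $(m-2,m-1)$-consistency when the operation has arity $m\ge4$. We show that $(2,3)$-consistency suffices for every $m$, for algebras of any cardinality, and for constraints of any arity.

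Consequently, the bounded width theorem of Barto and Kozik holds with no finiteness assumption in idempotent varieties with a cube term. It does not extend to all varieties: we show that bounded width forces congruence join semidistributivity. We also obtain that the number of rounds of path consistency needed to decide a binary instance depends only on $m$ and on the number of variables, and that every variety with a near unanimity term has weak near unanimity terms of all arities greater than two.

The main tool is a loop lemma for relations of arbitrary arity on infinite algebras. Its proof uses actions of free groups on compact spaces and on ordered sets.
\end{abstract}

\section{Introduction}

A local consistency algorithm tries to refute an instance of the Constraint Satisfaction Problem (CSP) by inspecting a few variables at a time. If it finds no contradiction, one would like to conclude that a solution exists. For finite domains it is known exactly when this conclusion is justified~\cite{BK14}, and three variables at a time are then always enough~\cite{Barto}. The proofs shrink the domains step by step, and they terminate because a finite set cannot shrink forever. This paper asks what remains true when the domains are infinite.

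We study the question for the oldest class of algebras to which local consistency applies~\cite{BP,Bergman,FV}.

\begin{definition}
An operation $f$ of arity $m\ge3$ is a \emph{near unanimity operation} if $f(a_1,\dots,a_m)=a$ whenever at least $m-1$ of the arguments equal $a$. A \emph{near unanimity term} of a variety is a term that induces such an operation on each of its members.
\end{definition}

We describe the results first in the language of the CSP and then in the language of algebra.

\subsection{CSP viewpoint}

An \emph{instance} $\I$ over a variety $\V$ consists of a finite set $V$ of at least two variables, a domain $\alg A_x\in\V$ for each $x\in V$, and finitely many constraints $(S,R)$, where $\emptyset\ne S\subseteq V$ and $R\le\prod_{x\in S}\alg A_x$. A \emph{solution} is an element of $\prod_{x\in V}A_x$ whose restriction to $S$ lies in $R$ for every constraint $(S,R)$. The domains may be infinite.

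Let $k\ge2$. A \emph{$(k,k+1)$-instance} has at least $k+1$ variables and one nonempty constraint $(S,R_S)$ for each $k$-element set $S$. Moreover, for every $v\notin S$, each tuple of $R_S$ extends to $v$ so that all constraints inside $S\cup\{v\}$ hold. For $|S|<k$ we write $R_S$ for the common projection to $S$ of the constraints containing $S$, and we take the sets $R_{\{x\}}$ as the domains. For constraints of unrestricted arity we use the following notion.

\begin{definition}
An instance is \emph{path consistent} if
\begin{enumerate}
\item every constraint relation is subdirect, that is, projects onto each of its domains;
\item any two distinct variables $x,y$ occur together in a constraint, and all such constraints have the same projection $R_{xy}\le\alg A_x\times\alg A_y$;
\item $R_{xy}\subseteq R_{xz}\circ R_{zy}$ for all distinct $x,y,z$.
\end{enumerate}
\end{definition}

Every $(k,k+1)$-instance is path consistent, and so is every nontrivial $(2,3)$-minimal instance in the sense of~\cite{Barto}. The following is what was known for arbitrary varieties.

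\begin{theorem}\label{thm:known}
Let $\V$ be a variety and $k\ge2$.
\begin{enumerate}
\item \textup{(Bergman \cite{Bergman})} $\V$ has a $(k+1)$-ary near unanimity term if and only if, in all $(k,k+1)$-instances over $\V$, all partial solutions extend to solutions.
\item \textup{(Barto, Kozik, Tan and Valeriote \cite{BKTV})} $\V$ has a $(k+2)$-ary near unanimity term if and only if all $(k,k+1)$-instances over $\V$ are \emph{sensitive}, meaning that each tuple of each constraint extends to a solution.
\end{enumerate}
\end{theorem}

Both statements need a level of consistency that grows with the arity of the term. If the domains are finite and we ask only for the existence of a solution, then path consistency is enough~\cite{BK09,BK14,Barto}. For infinite domains, bounds independent of the arity have been obtained for particular families of $\omega$-categorical templates, see for example~\cite{MNPW,NP}. Our main result makes no assumption on the domains.

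\begin{theorem}\label{thm:main}
Let $\V$ be a variety with a near unanimity term of any arity. Then every path consistent instance over $\V$ has a solution. In a $(2,3)$-instance over $\V$, every value of every variable extends to a solution.
\end{theorem}

Path consistency cannot be weakened to arc consistency, as the problem of $2$-colouring a triangle shows. By Theorem~\ref{thm:known}, single values cannot be replaced by pairs unless $\V$ has a $4$-ary near unanimity term.

The concluding section of~\cite{BKTV} asks for natural conditions that lie between solvability and sensitivity. The next corollary supplies one for each level of consistency.

\begin{corollary}\label{cor:gap}
Let $2\le s\le k$ and consider a $(k,k+1)$-instance over a variety with a near unanimity term. If $|Y|=k+1-s$, then every tuple of $R_Y$ extends to an evaluation of all variables that satisfies $R_S$ whenever $|S|\le s$.
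\end{corollary}

Thus, if the original constraints are binary and $(k,k+1)$-consistency has been enforced, all surviving evaluations of $k-1$ variables extend to solutions, whatever the arity of the term.

Over an infinite domain, propagation may fail to reach a fixed point in finitely many steps. This turns out not to matter. Present a binary instance by relations $R_{xy}=R_{yx}^{-1}$ for all $x,y\in V$, starting with equality for $R_{xx}$. A \emph{round} simultaneously replaces each $R_{xy}$ by $R_{xy}\cap\bigcap_{z\in V}(R_{xz}\circ R_{zy})$.

\begin{corollary}\label{cor:rounds}
For all $m$ and $N$ there is a number $D$ with the following property. If a binary instance with $N$ variables, over a variety with an $m$-ary near unanimity term, has no empty relation after $D$ rounds, then it has a solution.
\end{corollary}

\subsection{Algebraic viewpoint}

Bergman~\cite{Bergman} asked when a compatible system of $k$-fold projections comes from a subalgebra of a product, and Theorem~\ref{thm:known} describes the varieties in which it always does. Theorem~\ref{thm:main} concerns the more basic question of whether the system admits any element of the product. It shows that a compatible system of $2$-fold projections always admits a subdirect product, provided that there is some near unanimity term.

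For finite idempotent algebras the dividing line for this question is congruence meet semidistributivity~\cite{BK14}. For infinite algebras a stronger condition is necessary.

\begin{theorem}\label{thm:necessary}
Let $\V$ be an idempotent variety and $k\ge2$. If every $(k,k+1)$-instance over $\V$ on $k+2$ variables has a solution, then $\V$ is congruence join semidistributive, and in particular congruence meet semidistributive.
\end{theorem}

The necessary and the sufficient condition meet for varieties with a \emph{cube term}, a common generalization of Maltsev and near unanimity terms~\cite{BIMMVW}. For these varieties the bounded width theorem holds in its original form.

\begin{corollary}\label{cor:cube}
For an idempotent variety $\V$ with a cube term, the following are equivalent:
\begin{enumerate}
\item every path consistent instance over $\V$ has a solution;
\item for some $k\ge2$, every $(k,k+1)$-instance over $\V$ has a solution;
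\item $\V$ is congruence meet semidistributive;
\item $\V$ has a near unanimity term.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} rests on a loop lemma. For $R\subseteq A^n$ and $i\ne j$, let $R_{ij}$ be the projection of $R$ to the coordinates $i,j$, in this order. Call $R$ \emph{mixing} if, for some $L\ge1$, every composition of $L$ relations of the form $R_{ij}$ equals $A^2$. A mixing relation is subdirect.

\begin{theorem}\label{thm:loop}
Let $\alg A$ be an algebra with a near unanimity term operation and let $n\ge2$. Every mixing subalgebra $R\le\alg A^n$ contains a constant tuple.
\end{theorem}

The case $n=2$ follows from the loop lemmata of Ol\v s\'ak~\cite{O17,O20}, which our proof uses. The general case yields identities that are known for locally finite varieties from~\cite{KKVW}, where they are obtained with the pigeonhole principle.

\begin{corollary}\label{cor:wnu}
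Let $\V$ be a variety with a near unanimity term and let $n\ge3$. There are idempotent terms $u$ and $w_3,\dots,w_n$, with $u$ binary and $w_i$ of arity $i$, such that $\V$ satisfies
\[
w_i(y,x,\dots,x)\approx w_i(x,y,\dots,x)\approx\dots\approx w_i(x,\dots,x,y)\approx u(x,y)\qquad(3\le i\le n).
\]
\end{corollary}

\subsection{Structure of the paper}

Section~\ref{sec:details} states the main theorem in a stronger form and derives the corollaries. Section~\ref{sec:unsolvable} proves Theorem~\ref{thm:necessary}. The loop lemma is proved in Section~\ref{sec:loop} and the main theorem in Section~\ref{sec:solvable}. Section~\ref{sec:conclusion} lists open problems.

\section{Details of the CSP viewpoint}\label{sec:details}

Except in Section~\ref{sec:unsolvable}, we fix a near unanimity term $f$ of arity $m$ and discard all other operations. In particular, all term operations are idempotent.

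A subset $Y$ of an algebra $\alg X$ \emph{absorbs} $\alg X$ if $f(a_1,\dots,a_m)\in Y$ whenever at least $m-1$ of the arguments lie in $Y$. Singletons are absorbing. Absorption is preserved by intersections, by preimages under homomorphisms, and by images under surjective homomorphisms. Hence, if $R\le\alg A\times\alg A'$ is subdirect and $a\in A$, then $a+R=\{b\mid(a,b)\in R\}$ absorbs $\alg A'$.

\begin{definition}
A \emph{reduction} of an instance is a family $B=(B_x)_{x\in V}$ of nonempty absorbing subsets $B_x$ of $\alg A_x$ such that, for every constraint $(S,R)$, the relation $R\cap\prod_{x\in S}B_x$ is subdirect in $\prod_{x\in S}B_x$.
\end{definition}

\begin{theorem}\label{thm:full}
Let $\I$ be a path consistent instance over a variety with a near unanimity term, and let $B$ be a reduction of $\I$. Then $\I$ has a solution in $\prod_{x\in V}B_x$.
\end{theorem}

Taking $B_x=A_x$ gives the first statement of Theorem~\ref{thm:main}. The second is the case $k=s=2$ of Corollary~\ref{cor:gap}.

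\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The constraints $(S,R_S)$ with $|S|=s$ form a path consistent instance. Let $a\in R_Y$. For each variable $x$ we have $|Y\cup\{x\}|\le k$. Let $B_x$ be the set of values at $x$ of the tuples of $R_{Y\cup\{x\}}$ that extend $a$. This set is nonempty and absorbing, and $B_x=\{a_x\}$ for $x\in Y$.

Suppose that $x\in S$, $|S|=s$ and $b\in B_x$. Choose a set of $k+1$ variables containing $Y\cup S$. The tuple given by $a$ and $b$ extends to an evaluation of this set that satisfies all constraints inside it. The restriction of this evaluation to $S$ lies in $R_S\cap\prod_{y\in S}B_y$. So $B$ is a reduction, and Theorem~\ref{thm:full} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
Suppose that there is a counterexample for every $D$, and take a nonprincipal ultraproduct of these. The resulting instance has no solution, and its relations $R^D_{xy}$ after $D$ rounds are nonempty for all $D$. The ultraproduct is $\aleph_1$-saturated. Therefore the subalgebras $R^\infty_{xy}=\bigcap_DR^D_{xy}$ are nonempty and satisfy $R^\infty_{xy}\subseteq R^\infty_{xz}\circ R^\infty_{zy}$ for all $x,y,z$. They form a path consistent instance on the domains $\{a\mid(a,a)\in R^\infty_{xx}\}$, which contradicts Theorem~\ref{thm:main}.
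\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wnu}]
Let $\alg A$ be the free algebra on $x,y$. Let $R_i\le\alg A^i$ be generated by the $i$ tuples with one entry $y$ and all other entries $x$, and put $R=R_3\times\dots\times R_n$. Each binary projection of $R$ contains $(x,x)$, $(x,y)$ and $(y,x)$, so it contains $\{x\}\times A$ and $A\times\{x\}$. Thus $R$ is mixing with $L=2$. By Theorem~\ref{thm:loop}, it contains a constant tuple, with entry $u(x,y)$ say. Let $w_i$ be a term that generates the corresponding constant tuple of $R_i$.
\end{proof}

We end the section with two tools. The first is the standard Helly property behind the theorem of Baker and Pixley~\cite{BP}.

\begin{lemma}\label{lem:helly}
Let $Y_1,\dots,Y_N$ absorb $\alg X$. If any $m-1$ or fewer of these sets have a common element, then all of them do.
\end{lemma}

\begin{proof}
We use induction on $N$ and may assume $N\ge m$. Choose $a_i\in\bigcap_{j\ne i}Y_j$ for $i=1,\dots,m$. Then $f(a_1,\dots,a_m)$ lies in every $Y_j$.
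\end{proof}

The second tool is trees. A \emph{tree} is a hypergraph whose incidence graph is a tree, in which every edge carries a subdirect relation and a bijection between its vertices and the coordinates of that relation. Trees are finite unless we say otherwise. A \emph{realization} assigns values to the vertices so that each edge receives a tuple of its relation. The realizations form an algebra under coordinatewise operations.

Two vertices are \emph{adjacent} if they share an edge, and distance, parents and children refer to this adjacency. A subtree contains all vertices of each of its edges. By working outwards and using subdirectness, one obtains the following.
\begin{itemize}
\item[(E)] An assignment to a connected set of vertices extends to a realization, provided that on each single edge it extends to a tuple of the relation.
\end{itemize}

\section{Constructing unsolvable instances}\label{sec:unsolvable}

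We use a theorem of Kearnes and Kiss~\cite[Chapter~8]{KK}: if a variety satisfies an idempotent Maltsev condition that fails in semilattices and in every nontrivial variety of modules, then it is congruence join semidistributive and congruence meet semidistributive. The two examples below follow familiar lower bounds for Datalog, for linear equations~\cite{FV} and for temporal constraints~\cite{BodKara}.

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $|V|=k+2$ and consider all arcs $(u,v)$ between distinct variables. The domain $A_v$ consists of the labellings of the arcs incident with $v$ that satisfy one of the following conditions, the same one for all $v$.
\begin{enumerate}
\item The labels come from the semilattice $(\mathbb Q,\min)$, and every incoming label is greater than the least outgoing label.
\item The labels come from a nonzero module, and the sum of the outgoing labels minus the sum of the incoming labels is $b_v$. Here the $b_v$ are fixed with $\sum_vb_v\ne0$.
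\end{enumerate}
The constraint on a set of $k$ variables says that their labellings agree on common arcs. All these relations are preserved by idempotent term operations.

For any $u\ne v$, the condition at $v$ can be met by choosing the labels of $(u,v)$ and $(v,u)$ last. When a tuple on $k$ variables is to be extended to $v$, there is one remaining variable $u$ available for this purpose. So both examples are $(k,k+1)$-instances. Neither has a solution: consider an arc with the least label in the first case, and add all the equations in the second.

Next we build a generic $(k,k+1)$-instance $\mathcal G$ on $V$, with plain sets as domains. Start with a single tuple in one constraint. Whenever $a$ is a tuple on $S$ and $v\notin S$, extend $a$ by a new element of the domain of $v$, and add all $k$-ary projections of the extended tuple to the constraints. The countable instance $\mathcal G$ so obtained maps homomorphically to every $(k,k+1)$-instance on $V$.

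Replace each domain of $\mathcal G$ by the $\V$-free algebra over it, and each relation by the subalgebra it generates. The result is a $(k,k+1)$-instance over $\V$, so it has a solution. On each $k$-element set $S$ this solution is a term $t_S$ applied to tuples of $\mathcal G$. The agreement of these expressions on common variables is a finite system of identities, which holds in $\V$. If idempotent terms of semilattices or of a nontrivial variety of modules satisfied the same system, then mapping $\mathcal G$ to the corresponding example and evaluating the terms would solve that example. The theorem of Kearnes and Kiss now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Theorem~\ref{thm:main} shows that 4 implies 1, clearly 1 implies 2, and Theorem~\ref{thm:necessary} shows that 2 implies 3. A variety with a cube term is congruence modular, and if it is congruence distributive then it has a near unanimity term~\cite{BIMMVW}. Since modular meet semidistributive lattices are distributive, 3 implies 4.
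\end{proof}

\section{A new loop lemma}\label{sec:loop}

In this section we prove Theorem~\ref{thm:loop}. Fix a relation $R\le\alg A^n$ that is mixing with constant $L$, and put $D=(m-1)L$.

Let $F$ be the free group on $g_1,\dots,g_n$, and let $|g|$ denote word length. An \emph{$F$-space} is a nonempty, compact, zero-dimensional Hausdorff space on which $F$ acts by homeomorphisms. We give $A$ the discrete topology. A map $\varphi$ from an $F$-space to $A$ is \emph{good at} a point $\omega$ if
\[
(\varphi(g_1\omega),\dots,\varphi(g_n\omega))\in R.
\]
It is a \emph{colouring} if it is continuous and good everywhere.

A colouring of the one-point space is the same thing as a constant tuple in $R$. We first colour spaces in which short words have no fixed points. We then use term operations to average such a colouring down to the one-point space.

\subsection{Colouring}

\begin{lemma}\label{lem:tree}
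Let $T$ be a tree with root $o$ whose edges all carry $R$. Let $\beta$ be a realization of $T$ and let $b\in A$. There is a realization $\alpha$ with $\alpha(o)=b$ that agrees with $\beta$ on all vertices at distance at least $D$ from $o$.
\end{lemma}

\begin{proof}
It suffices to obtain agreement at distance exactly $D$, since we can use $\beta$ further out. Each requirement prescribes one value, so it defines an absorbing subset of the algebra of realizations. By Lemma~\ref{lem:helly}, it is enough to meet the requirements at $o$ and at vertices $u_1,\dots,u_s$ at distance $D$, where $s\le m-1$. The case $s=0$ follows from (E).

Let $P$ be the set of vertices on the paths from $o$ to the $u_i$, and let $N_j$ be the number of those at distance $j$ from $o$. Then $1=N_0\le N_1\le\dots\le N_D\le m-1$. Hence the sequence is constant on one of the $m-1$ intervals $[(i-1)L,iL]$, say on $[j,j+L]$. Between these two levels, $P$ consists of disjoint paths of length $L$.

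On the vertices of $P$ at distance at most $j$, use any realization with value $b$ at $o$. On those at distance at least $j+L$, use $\beta$. Fill in the paths between them using the mixing property, and apply (E).
\end{proof}

The next proof is a greedy construction along a clopen partition, a standard method in continuous combinatorics (see~\cite{Bernshteyn}).

\begin{lemma}\label{lem:colour}
Let $\Omega$ be an $F$-space in which no $g\ne1$ with $|g|\le4D+2$ has a fixed point. Then $\Omega$ has a colouring.
\end{lemma}

\begin{proof}
By compactness there is a partition of $\Omega$ into clopen sets $\Omega_1,\dots,\Omega_q$ such that $g\Omega_i\cap\Omega_i=\emptyset$ for all these $g$. Put $Z=\{h\in F\mid|h|\le2D+1\}$. For each $i$, the sets $h\Omega_i$ with $h\in Z$ are pairwise disjoint. Fix a tuple $(r_1,\dots,r_n)\in R$.

We start from a constant map. Suppose that $\varphi$ is continuous and good on $\Omega_{<i}=\Omega_1\cup\dots\cup\Omega_{i-1}$. We will make it good on $\Omega_i$ as well.

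The edges $e_h=(g_1h,\dots,g_nh)$, for $h\in F$, form an acyclic hypergraph on $F$, since a cycle would give a nonempty reduced word equal to $1$. Fix $\omega\in\Omega_i$ and keep only the edges $e_h$ with $h\omega\in\Omega_{<i}$. The map $\beta(h)=\varphi(h\omega)$ sends each of them to a tuple of $R$. In this smaller hypergraph, let $T_j$ be the tree on the vertices at distance at most $D$ from $g_j$. The trees $T_1,\dots,T_n$ have their vertices in $Z$. They are pairwise disjoint because $e_1$ was not kept.

Lemma~\ref{lem:tree} gives realizations $\alpha_j$ of $T_j$ that satisfy $\alpha_j(g_j)=r_j$ and agree with $\beta$ at distance $D$. Choose them as a function of the restriction $\beta|_Z$ and the set $\{h\in Z\mid h\omega\in\Omega_{<i}\}$. These data are locally constant in $\omega$. Define $\varphi'(h\omega)=\alpha_j(h)$ for all $\omega\in\Omega_i$, all $j$ and all $h\in T_j$, and let $\varphi'=\varphi$ elsewhere. The map $\varphi'$ is well defined, continuous, and good on $\Omega_i$.

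Now let $\omega'\in\Omega_{<i}$, and suppose that the value at some $g_l\omega'$ has changed. Then $g_l\omega'=h'\omega$, where $\omega\in\Omega_i$ and $h'$ is at distance less than $D$ from the root of one of the trees $T_j$ belonging to $\omega$. For $h=g_l^{-1}h'$ we have $h\omega=\omega'$. So the edge $e_h$ was kept, and it belongs to $T_j$. Since $\alpha_j$ realizes this edge, $\varphi'$ is good at $\omega'$.
\end{proof}

\subsection{Averaging}

We need the following result. It combines the fact that a near unanimity term yields a Siggers term~\cite{O17} with \cite[Theorem~3.1]{O20}.

\begin{theorem}[Ol\v s\'ak]\label{thm:olsak}
Let a finite, strongly connected digraph have closed directed walks of coprime lengths, and let $(u_1,v_1),\dots,(u_a,v_a)$ be its edges. Regard its vertices as variables. Then every variety with a near unanimity term has a term $s$ satisfying $s(u_1,\dots,u_a)\approx s(v_1,\dots,v_a)$.
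\end{theorem}

Fix $\gamma\in F\setminus\{1\}$. We construct an $F$-space $\Omega_\gamma$ in which $\gamma$ has no fixed point.

The lower central series $F=F_1\ge F_2\ge\cdots$ has trivial intersection, and its factors are free abelian of finite rank~\cite[Chapter~5]{MKS}. Let $\gamma\in F_k\setminus F_{k+1}$. Choose a homomorphism from $F_k$ onto $\Z$ that is trivial on $F_{k+1}$ and nontrivial on $\gamma$. Its kernel $K$ contains $[F,F_k]$, so it is normal in $F$. Put $G=F/K$ and let $z$ generate $F_k/K\cong\Z$. Then $\gamma$ maps to $z^j$ for some $j\ne0$.

The group $P=G/\langle z\rangle\cong F/F_k$ is an iterated extension of copies of $\Z$. It therefore has a linear order, defined lexicographically, that is invariant under left multiplication. We let $F$ act on $G$ and on $P$ by left multiplication.

Let $\Gamma$ be the digraph formed by two directed cycles of lengths $|j|+1$ and $|j|+2$ with one common vertex. Let $Y$ be the space of directed walks in $\Gamma$ indexed by $\Z$, with the shift $(\sigma y)(i)=y(i+1)$. Define $\Omega_\gamma$ to be the space of maps $\omega$ from $G$ to the vertices of $\Gamma$ such that $(\omega(h),\omega(hz))$ is an edge for all $h\in G$. It carries the product topology and the action $(g\omega)(h)=\omega(g^{-1}h)$. A fixed point of $\gamma$ would give a closed walk of length $|j|$ in $\Gamma$, and there is no such walk.

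The next lemma provides a substitute for an invariant mean. It nests a term once for each row of a configuration, in the spirit of the iterated terms of~\cite{Olocal}. The nested operations need not commute, and the invariant order on $P$ makes this harmless.

\begin{lemma}\label{lem:mean}
For every finite $U\subseteq G$ there are a term $t$ and points $\omega_1,\dots,\omega_N\in\Omega_\gamma$ such that the operator
\[
E\psi=t(\psi(\omega_1),\dots,\psi(\omega_N))
\]
satisfies $E(\psi\circ g)=E\psi$ for every $g\in\{g_1,\dots,g_n\}$ and every $\psi:\Omega_\gamma\to A$ that depends only on the coordinates in $U$.
\end{lemma}

\begin{proof}
Choose a representative $h_p\in G$ of each $p\in P$, and call $\omega_p=(\omega(h_pz^i))_{i\in\Z}$ the \emph{row} $p$ of $\omega$. This identifies $\Omega_\gamma$ with $Y^P$. Choose rows $p_1<\dots<p_r$ and a number $M$ such that $U$ and all the sets $g_l^{-1}U$ are contained in
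\[
\{h_pz^i\mid p\in\{p_1,\dots,p_r\},\ |i|\le M\}.
\]

We first treat a single row. Form the digraph whose vertices are the walks in $\Gamma$ indexed by $[-M,M]$. Its edges are the walks indexed by $[-M,M+1]$, each leading from its initial part to its final part. This digraph is strongly connected and has closed walks of lengths $|j|+1$ and $|j|+2$. Let $s$ be the term given by Theorem~\ref{thm:olsak}, and extend the edges to walks $y_1,\dots,y_a\in Y$. For $\eta:Y\to A$ put
\[
e(\eta)=s(\eta(y_1),\dots,\eta(y_a)).
\]
If $\eta$ depends only on the coordinates in $[-M,M]$, then the identity for $s$ gives $e(\eta\circ\sigma)=e(\eta)$. By iteration, if $\eta$ depends only on the coordinates in $J$, and both $J$ and $J+c$ lie in $[-M,M]$, then
\begin{equation}\label{eq:shift}
e(\eta\circ\sigma^c)=e(\eta).
\end{equation}

Write $\omega[p\leftarrow y]$ for $\omega$ with row $p$ replaced by $y$, and define
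\[
(e_p\psi)(\omega)=e\bigl(y\mapsto\psi(\omega[p\leftarrow y])\bigr).
\]
The function $e_p\psi$ does not depend on row $p$, nor on any coordinate on which $\psi$ does not depend. By idempotency, $e_p\psi=\psi$ if $\psi$ does not depend on row $p$. Let $E\psi$ be the value of $e_{p_1}\cdots e_{p_r}\psi$ at some fixed point of $\Omega_\gamma$. This operator has the required form.

Let $g$ be a generator and let $\psi$ depend only on $U$. We claim that for every $p\in P$,
\begin{equation}\label{eq:move}
e_{g^{-1}p}(\psi\circ g)=(e_p\psi)\circ g.
\end{equation}
Put $p'=g^{-1}p$ and write $g^{-1}h_p=h_{p'}z^c$. Then $g(\omega[p'\leftarrow y])=(g\omega)[p\leftarrow\sigma^cy]$. So the values of the two sides of~\eqref{eq:move} at $\omega$ are $e(\eta\circ\sigma^c)$ and $e(\eta)$, where $\eta(y)=\psi((g\omega)[p\leftarrow y])$. The function $\eta$ depends only on $J=\{i\mid h_pz^i\in U\}$, and $J+c=\{i\mid h_{p'}z^i\in g^{-1}U\}$. Both sets lie in $[-M,M]$, so the claim follows from~\eqref{eq:shift}.

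Let $q_1<\dots<q_b$ be the rows that meet $U$. The function $\psi\circ g$ depends only on $g^{-1}U$, whose rows are $g^{-1}q_1<\dots<g^{-1}q_b$, \emph{in the same order}. Omitting the operators that act trivially and applying~\eqref{eq:move} repeatedly, we get
\[
e_{p_1}\cdots e_{p_r}(\psi\circ g)=e_{g^{-1}q_1}\cdots e_{g^{-1}q_b}(\psi\circ g)=(e_{q_1}\cdots e_{q_b}\psi)\circ g.
\]
The function $e_{q_1}\cdots e_{q_b}\psi$ is constant with value $E\psi$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
By Lemma~\ref{lem:colour}, the product of the spaces $\Omega_\gamma$, over all $\gamma\ne1$ with $|\gamma|\le4D+2$, has a colouring. We remove the factors one at a time.

Let $\varphi$ be a colouring of $\Omega_\gamma\times\Omega'$. By compactness, $\varphi$ depends on its first argument only through a finite set $U$ of coordinates. Take $E$ from Lemma~\ref{lem:mean} and define the continuous map $\varphi'(\omega')=E\varphi(\,\cdot\,,\omega')$. For each $l$,
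\[
\varphi'(g_l\omega')=E\bigl(\varphi(\,\cdot\,,g_l\omega')\circ g_l\bigr)=t\bigl(\varphi(g_l\omega_1,g_l\omega'),\dots,\varphi(g_l\omega_N,g_l\omega')\bigr).
\]
Thus $(\varphi'(g_1\omega'),\dots,\varphi'(g_n\omega'))$ is obtained by applying $t$ to $N$ tuples of $R$, and $\varphi'$ is a colouring of $\Omega'$. In the end we have a colouring of the one-point space.
\end{proof}

To verify the mixing property in the next section, we use a variant of an argument about walks from~\cite[Section~4]{BKTV}.

\begin{lemma}\label{lem:transfer}
Let $\alg B\le\alg A$ and $H\subseteq Q\le\alg A^n$. Suppose that $H$ absorbs $Q$, that $H$ is subdirect in $B^n$, and that every composition of $L$ relations $Q_{ij}$ contains $B^2$. Then $H$ is a mixing relation on $B$.
\end{lemma}

\begin{proof}
Fix $a,b\in B$ and a sequence of $mL$ pairs $(i,j)$. Choose walks $(a_t)$ and $(b_t)$ through the corresponding relations $H_{ij}$, with $a_0=a$ and $b_{mL}=b$. For $s=1,\dots,m$, form a walk that follows $(a_t)$ until time $(s-1)L$, uses the relations $Q_{ij}$ to reach $b_{sL}$, and then follows $(b_t)$. At each step, at least $m-1$ of these $m$ walks use $H_{ij}$, which absorbs $Q_{ij}$. Applying $f$ to them gives a walk from $a$ to $b$ through the relations $H_{ij}$.
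\end{proof}

\section{Consistent instances are solvable}\label{sec:solvable}

We now prove Theorem~\ref{thm:full}. In the finite case one repeatedly passes to smaller subinstances, guided by which values are connected through which sets of variables~\cite{BK09,BK14}. We keep this idea, but we measure progress by diameters in place of cardinalities. Each step makes one more diameter finite, so that one step for each set of variables is enough.

\subsection{Distances}

Fix a path consistent instance $\I$, regard its domains as disjoint, and let $R_{xx}$ be equality on $A_x$. Then $R_{xy}\subseteq R_{xz}\circ R_{zy}$ holds for all $x,y,z$, distinct or not. For a word $p=x_0x_1\dots x_l$ over $V$ with $l\ge1$, put
\[
R_p=R_{x_0x_1}\circ\dots\circ R_{x_{l-1}x_l}.
\]
This is a subdirect subalgebra of $\alg A_{x_0}\times\alg A_{x_l}$. Inserting letters into the interior of $p$ can only enlarge $R_p$. In particular, $R_{x_0x_l}\subseteq R_p$.

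For nonempty $W\subseteq V$, consider the graph on $\bigcup_{x\in W}A_x$ whose edges are the pairs in the relations $R_{xx'}$ with $x,x'\in W$. Let $d_W$ be the distance in this graph, which may be infinite. The remark on inserting letters has the following consequence.
\begin{itemize}
\item[(W)] Let $p$ be a word from $x\in W$ to $x'\in W$ whose interior has $r$ disjoint factors, each containing all letters of $W$. Then $R_p$ contains all $(a,b)\in A_x\times A_{x'}$ with $d_W(a,b)\le r$.
\end{itemize}

For the rest of this subsection and the next, fix $W$ and a word $w$ that lists it. For $x,x'\in W$ put $N^r_{xx'}=R_{xw^rx'}$. For $a\in A_x$ and $b\in A_{x'}$ we then have
\[
d_W(a,b)\le r\ \Longrightarrow\ (a,b)\in N^r_{xx'}\ \Longrightarrow\ d_W(a,b)\le r|W|+1.
\]

A reduction $B$ is \emph{$W$-bounded} if $\bigcup_{x\in W}B_x$ has finite diameter in $d_W$. Note that $B$ is $\{x\}$-bounded exactly when $B_x$ is a singleton. Note also that every $b\in B_x$ has an $R_{xx'}$-neighbour in $B_{x'}$, for every $x'$.

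From now on, each vertex $u$ of a tree is labelled by a variable $x_u$, and each edge carries a constraint of $\I$ that matches the labels of its vertices. A \emph{$B$-realization} has $\alpha(u)\in B_{x_u}$ for all $u$. Property (E) holds for $B$-realizations as well. The \emph{$W$-components} of a tree are the connected components of the set of vertices with labels in $W$. Put $r_0=2m|W|+1$.

\begin{lemma}\label{lem:slow}
Let $B$ be a reduction, let $T$ be a tree whose root $o$ has its label in $W$, and let $b\in B_{x_o}$. There is a $B$-realization $\alpha$ with $\alpha(o)=b$ such that $d_W(b,\alpha(u))\le r_0$ for all $u$ in the $W$-component of $o$.
\end{lemma}

\begin{proof}
We first prove a statement about a few marked vertices, allowing the root to have any label. If $b\in B_{x_o}$ and $s$ vertices are marked, then there is a realization $\alpha$ with $\alpha(o)=b$ such that
\begin{itemize}
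\item $\alpha(u)\in B_{x_u}$ for every marked $u$, and
\item $d_W(b,\alpha(u))\le2s$ for every marked $u$ in the same $W$-component as $o$.
\end{itemize}
We use induction on $s$, the case $s=0$ being (E). Let $v$ be the deepest common ancestor of the marked vertices, where each vertex counts as its own ancestor. Give $v$ a value $b'\in B_{x_v}$ with $(b,b')\in R_{x_ox_v}$. If $v\ne o$ and $p$ is the word of labels on the path from $o$ to $v$, then $R_{x_ox_v}\subseteq R_p$, so this path can be filled in. Realize the edges directly below $v$ within $B$. The subtree at each child of $v$ contains fewer than $s$ marked vertices, so the induction hypothesis applies to it. Complete the realization by (E).

If a marked vertex lies in the $W$-component of $o$, then so do all vertices on the path to it. Its value is therefore within $1+1+2(s-1)$ of $b$. This proves the statement.

Now consider the following requirements on a realization: $\alpha(o)=b$; $\alpha(u)\in B_{x_u}$, for each vertex $u$; and $\alpha(u)\in b+N^{2m}_{x_ox_u}$, for each $u$ in the $W$-component of $o$. Each of them defines an absorbing set of realizations. We have just shown that any $m-1$ of them can be met together. By Lemma~\ref{lem:helly}, all of them can.
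\end{proof}

\begin{corollary}\label{cor:extend}
Let $B$ be a reduction, let $\alpha_0$ be a $B$-realization of a nonempty subtree $T_0$ of $T$, and let $\delta\ge1$. Suppose that $\alpha_0(K\cap T_0)$ has $d_W$-diameter at most $\delta$ for each $W$-component $K$ of $T$. Then $\alpha_0$ extends to a $B$-realization $\alpha$ of $T$ in which each $\alpha(K)$ has diameter at most $\delta+2r_0$.
\end{corollary}

\begin{proof}
Orient $T$ away from $T_0$ and extend $\alpha_0$ to any $B$-realization. Call a vertex with label in $W$ \emph{initial} if it lies in $T_0$ or if the label of its parent is outside $W$. Go through the initial vertices in order of increasing distance from $T_0$. At each one, keep its current value and realize the subtree hanging below it anew by Lemma~\ref{lem:slow}.

In the end, the value of each vertex of $K$ is within $r_0$ of the value of its nearest initial ancestor. If $K$ meets $T_0$, then its initial vertices are those in $K\cap T_0$. Otherwise they all lie in one edge, and their values are at distance at most $1$ from each other.
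\end{proof}

\subsection{Bringing the components together}

Corollary~\ref{cor:extend} keeps each $W$-component inside a small ball. The loop lemma allows us to use the same ball for all of them. Fix $y\in W$ and put $r=2r_0+|W|+6$. This number does not depend on the tree.

\begin{lemma}\label{lem:centre}
Let $B$ be a reduction that is $(W\cup\{v\})$-bounded for every $v\in V\setminus W$. For every tree $T$ there are $c\in B_y$ and a $B$-realization $\alpha$ of $T$ such that $(c,\alpha(u))\in N^r_{yx_u}$ whenever $x_u\in W$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_n$ be the $W$-components of $T$. We may assume $n\ge1$. Say that $c\in A_y$ is a \emph{centre} for $K_i$ in a realization $\alpha$ if $(c,\alpha(u))\in N^r_{yx_u}$ for all $u\in K_i$. This is the case when $c$ is within distance $r$ of all values on $K_i$.

Let $Q\le\alg A_y^n$ consist of the tuples $(c_1,\dots,c_n)$ for which there is a realization in which each $c_i$ is a centre for $K_i$. Define $H\subseteq Q$ in the same way, using only $B$-realizations and centres in $B_y$. Then $H$ absorbs $Q$. We need a constant tuple in $H$.

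First, $H$ is subdirect in $B_y^n$. Given $i$ and $c\in B_y$, assign to one vertex of $K_i$ a neighbour of $c$ in $B$, and extend by Corollary~\ref{cor:extend} with $\delta=1$. Then $c$ is a centre for $K_i$. For each other component, any neighbour in $B_y$ of one of its values is a centre. This settles the case $n=1$, so assume $n\ge2$.

We claim that for all $i\ne j$ there is $v\in V\setminus W$ with
\begin{equation}\label{eq:switch}
R_{ywyvy}\subseteq Q_{ij}.
\end{equation}
Take a path from a vertex of $K_i$ to a vertex of $K_j$. It has a vertex $o$ whose label $v$ is not in $W$. Let $(c',c)\in R_{ywy}$, $(c,a)\in R_{yv}$ and $(a,c'')\in R_{vy}$. We must show that $(c',c'')\in Q_{ij}$.

Assign $a$ to $o$. Moving from $o$ towards $K_i$, assign to each vertex of the path a value that is related both to the preceding value and to $c$. This is possible by path consistency. Do the same towards $K_j$, with $c''$ in place of $c$. Extend this assignment to a realization of the subtree $T_0$ formed by the edges of the path.

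Consider a $W$-component $K$. Its vertices on the path all lie on the same side of $o$, so their values are all within $d_W$-distance $1$ of $c$, or all within distance $1$ of $c''$. If $K$ meets the path, then each vertex of $K\cap T_0$ is equal or adjacent to one of these vertices. If it does not, then $K\cap T_0$ lies in a single edge. In both cases the values on $K\cap T_0$ have diameter at most $4$.

Apply Corollary~\ref{cor:extend} to the reduction $(A_x)_{x\in V}$. It gives a realization in which the values on each component have diameter at most $2r_0+4$, so every component has a centre. Since $d_W(c',c)\le|W|+1$, the element $c'$ is within $(|W|+1)+1+(2r_0+4)=r$ of all values on $K_i$. Similarly, $c''$ is a centre for $K_j$. This proves~\eqref{eq:switch}.

Let $\rho\ge1$ be an integer bounding the $d_{W\cup\{v\}}$-diameter of $B_y$ for all $v\notin W$, and put $L=\rho|V|$. By~\eqref{eq:switch}, any composition of $L$ relations $Q_{ij}$ contains $R_p$ for a word of the form
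\[
p=y\,(wyv_1y)(wyv_2y)\cdots(wyv_Ly),\qquad v_1,\dots,v_L\notin W.
\]
Some variable $v$ occurs at least $\rho$ times among $v_1,\dots,v_L$. By (W), applied to $W\cup\{v\}$, the relation $R_p$ contains $B_y^2$. Lemma~\ref{lem:transfer} now shows that $H$ is mixing, and Theorem~\ref{thm:loop} gives a constant tuple in $H$.
\end{proof}

\subsection{Assembly}

We regard $\I$, together with $f$ and a reduction $B$, as a many-sorted structure in a finite language. An asterisk denotes its ultrapower over a nonprincipal ultrafilter on $\mathbb N$. Path consistency, being a reduction, and having $d_W$-diameter at most a given number are first-order properties, so they pass to the ultrapower.

\begin{lemma}\label{lem:step}
Let $B$ be a reduction of $\I$ that is $(W\cup\{v\})$-bounded for every $v\in V\setminus W$. Then $\I^*$ has a $W$-bounded reduction $B'$ with $B'_x\subseteq B^*_x$ for all $x$.
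\end{lemma}

\begin{proof}
Let $T_\infty$ be the countable tree in which every vertex labelled $x$ lies in exactly one edge for each constraint involving $x$. All variables occur as labels in $T_\infty$, and its automorphisms act transitively on the vertices with a given label.

Write $T_\infty$ as an increasing union of finite subtrees and apply Lemma~\ref{lem:centre} to each of them. In the ultrapower we obtain an element $c$ and a realization of $T_\infty$ with values in the sets
\[
C_x=\begin{cases}B^*_x\cap\bigl(c+(N^r_{yx})^*\bigr)&\text{if }x\in W,\\ B^*_x&\text{if }x\notin W.\end{cases}
\]
These sets are absorbing. Let $B'_x$ be the set of all values taken at vertices labelled $x$ by realizations of $T_\infty$ with values in $C$. Each $B'_x$ is nonempty. By the definition of $T_\infty$, every constraint is subdirect when restricted to $B'$.

To check absorption, fix a vertex $u$ labelled $x$. Every element of $A_x^*$ is the value at $u$ of some realization of $T_\infty$. By transitivity, every element of $B'_x$ is the value at $u$ of a realization with values in $C$. Applying $f$ to $m$ realizations, at least $m-1$ of which have values in $C$, gives a realization with values in $C$. Hence $B'_x$ is absorbing.

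Finally, for $x\in W$, all elements of $B'_x$ are within $d_W$-distance $r|W|+1$ of $c$. So $B'$ is $W$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
List the nonempty subsets of $V$ in order of nonincreasing size, and apply Lemma~\ref{lem:step} to each in turn. Boundedness obtained at earlier steps survives both ultrapowers and passage to smaller reductions. So the hypothesis of the lemma holds at every step, vacuously for $W=V$.

After $2^{|V|}-1$ steps we have a reduction of an iterated ultrapower of $\I$ that is contained in the corresponding ultrapower of $B$ and is $\{x\}$-bounded for every $x$. All its sets are singletons, and these form a solution. The existence of a solution within $B$ is a first-order statement, so it holds in $\I$ as well.
\end{proof}

\section{Conclusion}\label{sec:conclusions}\label{sec:conclusion}

Consider a template of any cardinality that has binary relations and a near unanimity polymorphism of arity $m$. Enforce $(k,k+1)$-consistency on an instance, for some $k\ge2$, and suppose that no contradiction arises. Then the following hold.
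\begin{enumerate}
\item For every $k$, the instance has a solution, and every surviving evaluation of $k-1$ variables extends to one (Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}).
\item For $k\ge m-2$, every surviving evaluation of $k$ variables extends to a solution~\cite{BKTV}.
\item For $k\ge m-1$, every partial solution extends to a solution~\cite{Bergman,FV}.
\end{enumerate}
None of the three statements now requires finiteness.

We have not characterized all idempotent varieties in which path consistency implies solvability. Our results place them between the varieties with a near unanimity term and the congruence join semidistributive ones, and they decide the question when there is a cube term.

\begin{problem}
Does every path consistent instance over a congruence distributive variety have a solution? Is this true for congruence join semidistributive varieties?
\end{problem}

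The obstacles to adapting our proof are Lemmata~\ref{lem:tree} and~\ref{lem:slow}. Both use the Helly property to obtain bounds that do not depend on the size of a tree.

The sensitivity theorem of~\cite{BKTV} also holds for idempotent algebras that have only \emph{local} near unanimity operations, one for each finite subset. Lemma~\ref{lem:mean} applies the same term to its own outputs, so our proof needs a global operation.

\begin{problem}
Does Theorem~\ref{thm:main} hold over an idempotent algebra with local near unanimity term operations of a fixed arity?
\end{problem}

Finally, the number $D$ in Corollary~\ref{cor:rounds} comes from a compactness argument. It would be useful to know how it grows with $m$ and $N$.

\end{document}
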